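\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{On finite reflection formulas for elliptic equations of arbitrary order in $\R^n$\\ (the Dirichlet condition)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a solution of an elliptic equation with zero Dirichlet data on an analytic hypersurface can be recovered at a point from finitely many of its derivatives at finitely many points on the other side. For constant coefficients we find all such equations and hypersurfaces, in every order and dimension. They form three families, each with an explicit formula. For analytic coefficients and characteristics of constant multiplicity, we show that every such formula is point to point, and we determine the principal symbols and hypersurfaces that occur. For second order equations we give a necessary and sufficient condition on all the coefficients.
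\end{abstract}

\section{Introduction}

The Schwarz reflection principle continues a harmonic function across a curve by a formula with a single term.

\begin{theorem}[see \cite{shapiro}]
Let $\Gamma\subset\R^2$ be a non-singular real-analytic curve. Let $S$ be its Schwarz function, that is, the holomorphic function with $S(z)=\bar z$ on $\Gamma$, and put $R(z)=\overline{S(z)}$. If $u$ is harmonic near a point of $\Gamma$ and vanishes on $\Gamma$, then $u(P)=-u(R(P))$ near that point.
\end{theorem}

Similar formulas, with derivatives of $u$ at the reflected point, were found for biharmonic and polyharmonic functions by Poritsky \cite{poritsky}, Duffin \cite{duffin}, Huber \cite{huber}, Bramble \cite{bramble}, and Aberra and Savina \cite{as}. For more general problems the known methods of continuation involve integrals \cite{lewy,garabedian,sloss}. Savina \cite{savina} obtained an integral formula for second order equations in the plane, and determined when it becomes point to point for constant coefficients. She also stated the general problem: for which equations, boundary conditions and dimensions is the reflection point to point, point to finite set, or point to continuous set?

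The negative results known to us concern particular equations. Khavinson and Shapiro \cite{ks} showed that point to point reflection for the planar Helmholtz equation requires a line; see also \cite{aberra}. Ebenfelt and Khavinson \cite{ek} proved that for harmonic functions in odd dimensions it requires a sphere or a hyperplane. L\'opez \cite{lopez} studied formulas supported on finite sets for second order equations. The role of the boundary conditions for biharmonic functions is examined in \cite{bihar}.

Here we treat the Dirichlet condition for equations of any order in any dimension $n\ge2$. Let $L$ be a differential operator of order $2m$ with analytic coefficients near $0\in\R^n$. Its principal symbol $p(y,\zeta)$ is assumed positive for real $\zeta\neq0$; the lower coefficients may be complex. Let $\Gamma$ be a non-singular real-analytic hypersurface through $0$. For a neighborhood $U$ of $0$, let $U_1,U_2$ be its parts on the two sides of $\Gamma$. Let $\D(U)$ be the space of solutions of $Lu=0$ in $U$ with \emph{zero Dirichlet data}: $\partial^\alpha u=0$ on $\Gamma$ for $|\alpha|<m$.

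We say that $(L,\Gamma)$ has a \emph{finite reflection formula} if for every $U$ there is an $N$ with the following property. For each $P\in U_1$ close enough to $0$ there are points $Q_j\in U_2$ and numbers $c_{j\alpha}$ such that
\begin{equation}\label{law}
u(P)=\sum_{j=1}^N\sum_{|\alpha|\le N}c_{j\alpha}\,\partial^\alpha u(Q_j)\qquad\text{for all }u\in\D(U).
\end{equation}
No continuity in $P$ is required of the points or the coefficients.

We list all pairs $(L,\Gamma)$ with this property when $L$ has constant coefficients, and we characterize them when $L$ is an arbitrary operator of the second order. Both results rest on a general theorem: unless characteristics merge, a finite formula involves only one point, and this point is given by a conformal reflection.

Section \ref{s2} collects the tools and derives two explicit formulas. The results are stated in Section \ref{s3} and proved in Section \ref{s4}. Section \ref{s5} contains consequences and examples.

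\section{Preliminaries}\label{s2}

Unless stated otherwise, we use analytic coordinates $y=(x,t)\in\R^{n-1}\times\R$ in which $\Gamma=\{t=0\}$ and $U_1\subset\{t>0\}$, and we divide $L$ by the coefficient of $\partial_t^{2m}$. Symbols are obtained by replacing $\partial$ with $\zeta=(\xi,\tau)$. By the Cauchy--Kovalevskaya theorem, the solutions with polynomial Cauchy data on $\Gamma$ are analytic in one fixed neighborhood of $0$. They approximate the Taylor series of any solution at a point of $\Gamma$ to any order, and the same is true within the class of solutions with zero Dirichlet data.

A \emph{finite functional} is an expression like the right side of \eqref{law}. A functional or a differential operator is \emph{reduced} if it has order less than $2m$ in $\partial_t$. Division by $L$ writes each finite functional uniquely as $W\circ L$ plus a reduced one, where $W$ is a finite functional at the same points. Likewise, a differential operator that annihilates all local solutions has the form $D'L$.

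We need the analyticity theorem of Morrey and Nirenberg \cite{mn}. The constants below are uniform because the operators rescaled to the unit ball satisfy uniform bounds.

\begin{theorem}\label{MN}
There are $\kappa\in(0,1)$ and $C$ such that the following holds for all $y_0\in\Gamma$ near $0$ and all small $r$. If $u$ is a solution, smooth in one closed half $K$ of the ball $B(y_0,r)$, with zero Dirichlet data on $\Gamma$, then $u$ continues analytically to $B(y_0,\kappa r)$, and $|u|\le C\sup_K|u|$ there.
\end{theorem}

``Subanalytic'' will mean globally subanalytic. We use the following facts \cite{dm}. Subanalytic sets are stable under projections, and admit curve selection and subanalytic choice functions. A subanalytic function on an open set is analytic on a dense open subset. A subanalytic function of one variable $\varepsilon>0$ is, near $0$, a meromorphic function of some $\varepsilon^{1/k}$. We also use Paw\l ucki's theorem \cite{pawlucki}: near a generic point of $\{t=0\}$, a bounded subanalytic function on $\{t>0\}$ is an analytic function of $(x,t^{1/k})$ for some $k$. Finally, exponentials of rational functions of one variable with non-constant differences are linearly independent over the rational functions.

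If $L$ has constant coefficients, the functions
\begin{equation}\label{waves}
e^{\xi\cdot x}\oint\frac{\tau^ie^{\tau t}}{L(\xi,\tau)}\,d\tau,\qquad 0\le i<m,
\end{equation}
where the contour surrounds all the roots, are solutions with zero Dirichlet data. Their $\xi$-derivatives at $\xi=0$ span all such solutions with polynomial Cauchy data.

For monic polynomials $f,g$ of degree $m$, denote by $F_h(X)$ and $G_h(X)$ the remainders of $e^{hX}$ on division by $f(X)$ and $g(X)$. They are polynomials in $X$ of degree less than $m$.

\begin{lemma}\label{flatformula}
Let $A=\Delta_x+b\cdot\nabla_x+c$ have constant coefficients, let $f(X)=\prod_{j=1}^m(X-a_j)$, and let
\begin{equation}\label{typeI}
L=\prod_{j=1}^m\bigl((\partial_t-a_j)^2+A\bigr).
\end{equation}
Express $F_h(X)F_h(Y)$ through $X+Y$ and $XY$, replace these by $2\partial_t$ and $\partial_t^2+A$, and call the resulting operator $\Theta_h$. Put
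\begin{equation}\label{formI}
Ju(x,h)=-(\Theta_hu)(x,-h).
\end{equation}
Then $Ju=u$ for every solution with zero Dirichlet data. For every analytic $u$, the function $u+Ju$ has zero Dirichlet data.
\end{lemma}

\pf Let $\rho^2=-A(\xi)$, $X=\tau-\rho$ and $Y=\tau+\rho$, so that $L(\xi,\tau)=f(X)f(Y)$. We have
\begin{multline*}
e^{h\tau}+F_h(X)F_h(Y)e^{-h\tau}=e^{h\rho}F_h(X)+e^{-h\rho}F_h(Y)\\
+\bigl(e^{hX}-F_h(X)\bigr)\bigl(e^{hY}-F_h(Y)\bigr)e^{-h\tau}.
\end{multline*}
The right side is a polynomial in $\tau$ of degree less than $m$ plus an entire multiple of $L$. Hence $Ju=u$ for the solutions \eqref{waves}, and then, by approximation of Taylor series, for all solutions with zero Dirichlet data. The last assertion follows from $F_h(X)=e^{hX}+O(h^m)$. \epf

\begin{lemma}\label{planeformula}
Let $n=2$, let $L=f(\partial_z)g(\partial_{\bar z})$ in Cartesian coordinates, and let $\Gamma$ be any analytic curve. Put $Q=R(P)$ and $h=P-Q\in\C$. Then solutions with zero Dirichlet data satisfy
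\begin{equation}\label{formIII}
u(P)=-\bigl(F_h(\partial_z)G_{\bar h}(\partial_{\bar z})u\bigr)(Q).
\end{equation}
\end{lemma}

\pf We use the classical characteristic rectangle of Study (see \cite{ks,shapiro}). Regard $z$ and $\bar z$ as independent complex variables. By variation of constants, $\varphi(z+h)-F_h(\partial_z)\varphi(z)$ is an integral of $f(\partial_z)\varphi$ over $[z,z+h]$ against a fixed kernel. Therefore
\[
\bigl(e^{h\partial_z}-F_h(\partial_z)\bigr)\bigl(e^{\bar h\partial_{\bar z}}-G_{\bar h}(\partial_{\bar z})\bigr)u=0 .
\]
Evaluate this at $(Q,\bar Q)$. The mixed terms contain derivatives of order less than $m$ at $(P,\bar Q)$ and $(Q,\bar P)$. These points lie on the complexification of $\Gamma$, so the mixed terms vanish. \epf

The case $L=\Delta^m$ of these two lemmas is due to \cite{huber} and \cite{as} respectively. The case $m=1$, $n=2$ is in \cite{savina}.

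\section{The main results}\label{s3}

Let $q(y,\zeta)$ be an analytic field of positive quadratic forms and $\g$ the dual Riemannian metric. We call $\Gamma$ a \emph{mirror} for $q$ if near $0$ there is an analytic involution $R$, conformal for $\g$, that fixes each point of $\Gamma$ and exchanges its sides. We say that $p$ has \emph{constant multiplicity} if the degree of the square-free part of $p(y,\cdot)$ does not depend on $y$. This is automatic if $m=1$ or if $p$ has constant coefficients.

\begin{theorem}\label{general}
{\rm(a)} Let $U$ be small. If \eqref{law} holds, with a fixed $N$, at a sequence of points $P\to0$, then $p(0,\cdot)$ is the $m$-th power of a quadratic form.

{\rm(b)} Let $p$ have constant multiplicity. Some operator with principal symbol $p$ has a finite reflection formula across $\Gamma$ if and only if $p=q^m$ and $\Gamma$ is a mirror for $q$. For every such operator and small $U$, formula \eqref{law} reduces, by means of the equation, to a unique reduced point to point formula
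\begin{equation}\label{ptp}
u(P)=\sum_\alpha c_\alpha(P)\,(\partial^\alpha u)(R(P)).
\end{equation}
\end{theorem}

A second order operator can be written in exactly one way as
\[
L(\g,\omega,V)=\g^{ij}(\nabla_i+\omega_i)(\nabla_j+\omega_j)-\frac{n-2}{4(n-1)}\,\mathrm{Scal}_\g+V,
\]
where $\omega$ is a one-form, $V$ is a function and $\mathrm{Scal}_\g$ is the scalar curvature.

\begin{theorem}\label{second}
The operator $L(\g,\omega,V)$ has a finite reflection formula across $\Gamma$ if and only if $\Gamma$ is a mirror and
\begin{equation}\label{inv}
R^*d\omega=d\omega,\qquad R^*(V\g)=V\g .
\end{equation}
In this case write $R^*\g=\Omega^2\g$ with $\Omega>0$, and $R^*\omega-\omega=d\varphi$ with $\varphi|_\Gamma=0$. The formula is
$u=-e^{\varphi}\,\Omega^{(n-2)/2}\,u\circ R$.
\end{theorem}

\begin{theorem}\label{constant}
Let $L$ have constant coefficients. Then $(L,\Gamma)$ has a finite reflection formula if and only if, after a real affine change of variables and multiplication of $L$ by a constant, one of the following holds:
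\begin{itemize}
\item[\rm(i)] $\Gamma$ is the hyperplane $t=0$ and $L$ has the form \eqref{typeI};
\item[\rm(ii)] $n\ge3$, $\Gamma$ is a sphere and $L=e^{b\cdot y}\Delta^me^{-b\cdot y}$ with $b\in\C^n$;
\item[\rm(iii)] $n=2$, $\Gamma$ is arbitrary and $L=f(\partial_z)g(\partial_{\bar z})$ with $\deg f=\deg g=m$.
\end{itemize}
\end{theorem}

\section{Proofs of the theorems}\label{s4}

\subsection{Sketch of the proofs}

A duality argument shows that a formula is unique modulo the equation, and that its points lie within $O(\mathrm{dist}(P,\Gamma))$ of $P$. Subanalytic geometry then supplies Puiseux expansions as $P$ approaches $\Gamma$. In the limit we get a formula for the principal part in a half-space, and a count of degrees forces $p=q^m$. Next we show that the points move conformally with $P$, which leaves only one of them. The formula then defines an involution $J$ on all solutions. For constant coefficients, we combine $J$ with translations and apply the result to plane waves.

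\subsection{Uniqueness and size of a formula}

Fix a small $r$ and a ball $U=B(0,r')$ with $2r'<\kappa r$. Put $\D=\D(B(0,2r'))$. This space contains all solutions with polynomial Cauchy data and zero Dirichlet data. A formula valid on $\D(U')$, $U'\subset U$, is valid on $\D$.

\begin{lemma}\label{runge}
Let $T=\sum T_j$, where $T_j$ is a finite functional at $Q_j$ and the points $Q_j\in U_2$ are distinct.
\begin{itemize}
\item[\rm(i)] If $T=0$ on $\D$, then each $T_j$ has the form $W_j\circ L$.
\item[\rm(ii)] If $T(u)=u(P)$ on $\D$, where $P=(x,t)\in U_1$ is near $0$, the same holds for each $j$ with $|Q_j-(x,0)|>2t/\kappa$.
\end{itemize}
Assertion {\rm(i)} also holds for points of $U_1$.
\end{lemma}

\pf We use the Lax--Malgrange duality argument from Runge approximation. In case (i), put $K=\emptyset$ and $\mu=0$. In case (ii), let $K$ be the closed lower half of $B((x,0),2t/\kappa)$. By Theorem \ref{MN} and the Hahn--Banach theorem, there is a measure $\mu$ on $K$ with $u(P)=\mu(u)$ on $\D$. In both cases $T-\mu=0$ on $\D$.

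Choose a smooth domain $O$ between the lower halves of $B(0,2r)$ and $B(0,3r)$. As $r$ is small, G\aa rding's inequality gives a Green operator $\mathcal G:C_0^\infty(O)\to C^\infty(\overline O)$ for the Dirichlet problem. Define a distribution on $O$ by $v(\psi)=(T-\mu)(\mathcal G\psi)$. Then $v(L\psi)=(T-\mu)(\psi)$, so $v$ is analytic outside $K\cup\{Q_j\}$.

If $\psi$ vanishes on $B(0,r)$, then $\mathcal G\psi$ continues to an element of $\D$, so $v(\psi)=0$. By analyticity, $v=0$ in the lower half of $B(0,2r)$ outside $K\cup\{Q_j\}$. Thus near each $Q_j\notin K$ the distribution $v$ is a finite functional $W_j$, and $T_j=W_j\circ L$. \epf

Consider the set of all $(P,Q_j,c_{j\alpha})$ for which \eqref{law} holds on $\D$ and
\begin{equation}\label{size}
|Q_j-(x,0)|\le 2t/\kappa,\qquad P=(x,t).
\end{equation}
By the lemma, imposing \eqref{size} loses no point $P$ near $0$. The equations \eqref{law} are linear in $c_{j\alpha}$, with coefficients in the ring of functions analytic near $\overline U^{N+1}$. This ring is Noetherian \cite{frisch}, so finitely many $u$ suffice. Hence the set is subanalytic, and we may choose $Q_j$ and $c_{j\alpha}$ as subanalytic functions of $P$.

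\subsection{Homogeneous operators in a half-space}

\begin{lemma}\label{half}
Let $L_0$ be a homogeneous elliptic operator of order $2m$ with real constant coefficients, and let $\mathcal P$ be the space of its polynomial solutions with zero Dirichlet data. Let $T$ be a finite functional with points in $\{t\le0\}$.
\begin{itemize}
\item[\rm(i)] If $T=0$ on $\mathcal P$, then $T=W\circ L_0+T'$, where $T'$ contains only derivatives $\partial_x^\beta\partial_t^j$ with $j<m$ at points of $\Gamma$.
\item[\rm(ii)] If $T(u)=u(0,1)$ on $\mathcal P$, then the symbol of $L_0$ is the $m$-th power of a quadratic form.
\end{itemize}
\end{lemma}

\pf We may assume that $T$ is reduced. Fix a real $\eta\neq0$ and put $\xi=s\eta$. Then
\[
L_0(s\eta,\tau)=\prod_kq_k^{\mu_k},\qquad q_k=(\tau-\lambda_ks)(\tau-\bar\lambda_ks),
\]
where the $\lambda_k$ are distinct, $\operatorname{Im}\lambda_k>0$ and $\sum\mu_k=m$. Also
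\[
T(e^{\xi\cdot x+\tau t})=\sum_jT_j(s,\tau)e^{sx_j-\tau t_j},\qquad \deg_\tau T_j<2m,
\]
where $(x_j,-t_j)$ are the distinct images of the points of $T$ under $(x,t)\mapsto(\eta\cdot x,t)$. Let $\Phi$ be this sum in case (i), and this sum minus $e^\tau$ in case (ii). The homogeneous Taylor components of \eqref{waves} belong to $\mathcal P$, so $\oint\tau^i\Phi\,d\tau/L_0=0$ for $i<m$.

The residue of one term at one root is a rational function of $s$ times some $e^{cs}$. Call $c$ the exponent of that term at that root. The residues with a given exponent must add up to zero. Let $b_c(\tau)$ be the polynomial of degree less than $2m$ that interpolates at each root, with multiplicity, the terms of $\Phi$ having exponent $c$ there. The vanishing of these sums of residues for $i<m$ means that
\begin{equation}\label{deg}
\deg_\tau b_c<m .
\end{equation}

Let $\operatorname{Im}c>0$. At a root $\lambda_ks$, only $-e^\tau$ can have exponent $c$, and only if $c=\lambda_k$. At a root $\bar\lambda_ls$, only the term with $x_j-t_j\bar\lambda_l=c$ can. So $b_c$ has $m$ zeros and vanishes, unless we are in case (ii) and $c$ is one of the $\lambda_k$. The same argument applies with all roots conjugated. Hence, for $t_j>0$, the polynomial $T_j$ is divisible by $q_l^{\mu_l}$, unless we are in case (ii) and $(x_j,t_j)$ equals, for some $k$, the point
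\[
Z_{kl}=(\operatorname{Re}\lambda_k+t_{kl}\operatorname{Re}\lambda_l,\ t_{kl}),\qquad t_{kl}=\operatorname{Im}\lambda_k/\operatorname{Im}\lambda_l .
\]

In case (i) this gives $T_j=0$ when $t_j>0$. When $t_j=0$, \eqref{deg} with $c=x_j$ gives $\deg_\tau T_j<m$. For generic $\eta$ distinct points have distinct images, and (i) follows.

In case (ii) take $c=\lambda_k$ and put $\Pi=\prod_{i\ne k}(\tau-\lambda_is)^{\mu_i}$. Then
\[
-b_c(\tau)=\Pi(\tau)\sum_{i<\mu_k}\frac{(\tau-\lambda_ks)^i}{i!}\,\partial_\tau^i\Bigl(\frac{e^\tau}{\Pi}\Bigr)(\lambda_ks).
\]
As $s\to\infty$, the value of $e^{-\lambda_ks}b_c$ at $\tau=\bar\lambda_ls$ has exact order $s^{\mu_k-1}$, and its $\tau$-derivatives there are $O(s^{\mu_k-1})$. So the polynomial $T_{kl}$ attached to $Z_{kl}$ is not zero. Its $\tau$-derivatives of order less than $\mu_l$ are $O(s^{\mu_k-1})$ at $\bar\lambda_ls$, and likewise at $\lambda_ls$.

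Call $Z_{kl}$ simple if it differs from $Z_{k'l'}$ for all $(k',l')\ne(k,l)$. In that case $T_{kl}=H\,L_0/q_l^{\mu_l}$ with a polynomial $H\neq0$ and $\deg_\tau H<2\mu_l$. The $\tau$-derivatives of $H$ of order less than $\mu_l$ at the roots of $q_l$ are $O(s^{\mu_k-1+2\mu_l-2m})$. Hermite interpolation in $\lambda$ gives $H(s,\lambda s)=O(s^{\mu_k+3\mu_l-2m-2})$ for every $\lambda$. A nonzero polynomial cannot tend to zero along all these lines. Thus
\begin{equation}\label{count}
\mu_k+3\mu_l\ge2m+2\qquad\text{if $Z_{kl}$ is simple.}
\end{equation}

Suppose that the $\operatorname{Im}\lambda_i$ are not all equal. Choose $\lambda_k$ with the largest imaginary part and $\lambda_l$ with the smallest, breaking ties in favor of the largest real part. Then $Z_{kl}$ and $Z_{lk}$ are simple. Suppose instead that the imaginary parts are equal and there are several $\lambda_i$. Choose $\lambda_k$ and $\lambda_l$ with the largest and smallest real parts. Then $Z_{kk}$ and $Z_{ll}$ are simple. In both cases $k\ne l$, and adding two inequalities \eqref{count} gives $\mu_k+\mu_l\ge m+1$, which is impossible.

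So $L_0(\eta,\tau)=(\tau^2+\alpha(\eta)\tau+\beta(\eta))^m$ for all real $\eta$. The coefficients of $\tau^{2m-1}$ and $\tau^{2m-2}$ show that $\alpha$ is linear and $\beta$ is quadratic. \epf

\subsection{Freezing the coefficients}\label{freeze}

We prove Theorem \ref{general}(a). By curve selection, \eqref{law} and \eqref{size} hold along a subanalytic curve $P=(x(\varepsilon),\varepsilon)\to0$. For a suitable $k$, all the data are meromorphic in $\delta=\varepsilon^{1/k}$.

Make the substitution $y\mapsto(x(\varepsilon),0)+\varepsilon y$. It turns $\varepsilon^{2m}L$ into an operator $L_\delta$, analytic in $\delta$, with $L_0=p(0,\partial)$. By \eqref{size}, the rescaled points $Q_j$ are analytic in $\delta$ and have limits in $\{t\le0\}$. Taylor's formula turns the right side of \eqref{law} into a formal series
\[
T_\delta=\sum_{i\ge-\nu}\delta^iT^{(i)}
\]
of finite functionals at these limit points.

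Let $m\le j<2m$, and let $u_\delta$ solve $L_\delta u=0$ with the Cauchy data of $x^\beta t^j$. It is $\varepsilon^{-|\beta|-j}$ times a rescaled element of $\D$. That element depends analytically on $\delta$ and vanishes to order $|\beta|+j$ at $(x(\varepsilon),0)$. So $u_\delta(y)$ is analytic in $(\delta,y)$ for bounded $y$ and small $\delta$. The functions $u_0$ span $\mathcal P$, and
\begin{equation}\label{formal}
u_\delta(0,1)=T_\delta(u_\delta).
\end{equation}

If $\nu>0$, then $T^{(-\nu)}=0$ on $\mathcal P$, so $T^{(-\nu)}=W\circ L_0+T'$ as in Lemma \ref{half}(i). The series $W\circ L_\delta+T'$ annihilates every $u_\delta$. Subtracting $\delta^{-\nu}$ times this series from $T_\delta$ preserves \eqref{formal} and lowers $\nu$. After finitely many steps $\nu=0$. Then $u(0,1)=T^{(0)}(u)$ on $\mathcal P$, and Lemma \ref{half}(ii) applies. \epf

\subsection{The reflection operator}

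If $p$ has constant multiplicity and there is a finite formula, part (a) gives $p=q^m$ near $0$. The form $q$ is analytic in $y$, as the coefficients of $\tau^{2m-1}$ and $\tau^{2m-2}$ show.

\begin{lemma}\label{J}
Let $p=q^m$, and let $(L,\Gamma)$ have a finite reflection formula. Then $\Gamma$ is a mirror. There is a reduced operator
\[
Ju(y)=\sum_\alpha c_\alpha(y)(\partial^\alpha u)(R(y)),
\]
with coefficients analytic near $0$ off $\Gamma$, such that $Ju=u$ on $\D$. Near a generic point $y_0\in\Gamma$:
\begin{itemize}
\item[\rm(1)] $c_\alpha/t^{|\alpha|}$ is analytic;
\item[\rm(2)] $J$ maps local solutions to solutions, and $J^2u=u$ for them;
\item[\rm(3)] $Ju=u$ for every local solution with zero Dirichlet data;
\item[\rm(4)] $u+Ju$ has zero Dirichlet data for every local solution $u$.
\end{itemize}
\end{lemma}

\pf \emph{The points move conformally.} By Paw\l ucki's theorem, $Q_j=R_j(x,t)$ is analytic in $(x,t^{1/k})$ on one side of a generic point of $\Gamma$, which may be taken arbitrarily close to $0$. By \eqref{size}, $R_j=(x,0)+O(t)$. The last component of $R_j$ is negative, so it begins with a term $a(x)t^\gamma$, where $a\not\equiv0$ and $\gamma\ge1$. The Jacobian of $R_j$ then begins with $\gamma a(x)t^{\gamma-1}$ and is not identically zero.

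Pass to a smaller open set on which the $c_{j\alpha}$ are analytic. Merge the identical maps $R_j$, reduce the functionals, and discard the zero terms. Shrinking the set again, we get
\[
u=\sum_j(D_ju)\circ R_j,\qquad u\in\D,
\]
where the $D_j\neq0$ are reduced differential operators and the $R_j$ are diffeomorphisms with disjoint images. Apply $L$. By Lemma \ref{runge}(i), $(D_ju)\circ R_j$ is a solution for every local solution $u$. Hence $L'D_j=D'L$, where $L'$ is the image of $L$ under $R_j$.

For the principal symbols this reads $(q')^md_j=d'q^m$. Since $D_j$ is reduced, $q^m$ does not divide $d_j$. Two positive quadratic forms are coprime unless they are proportional. So $R_j$ is conformal, and by analyticity it is conformal up to $\Gamma$.

\emph{There is only one point.} Write $\partial_t=\sum a_i\partial_{x_i}+b\,\mathbf n$, where $\mathbf n$ is the unit normal to the level sets of $t$. Each $R_j$ satisfies
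\begin{equation}\label{CK}
\partial_tR=\sum a_i\,\partial_{x_i}R\pm b\,\frac{|\partial_{x_1}R|_\g}{|\partial_{x_1}|_\g}\,\mathbf n_R,\qquad R(x,0)=(x,0),
\end{equation}
where $\mathbf n_R$ is the unit normal to the vectors $\partial_{x_i}R$ that is close to $\mathbf n$. For each sign this is an analytic Cauchy--Kovalevskaya system near $0$. Its solution is unique even among series in $t^{1/k}$. Indeed, if two solutions first differ at $t^\gamma$, the left sides differ at $t^{\gamma-1}$, while the right sides differ by $O(t^\gamma)$.

The plus sign gives the identity, which is excluded. So all $R_j$ equal the analytic solution $R$ with the minus sign. By analyticity, $R$ is conformal in a full neighborhood of $0$. The map $R\circ R$ solves \eqref{CK} with the plus sign, so $R$ is an involution.

\emph{Continuation of the formula.} Let $\ell_1,\dots,\ell_M$ be the reduced derivatives of order at most $N$. For $y\notin\Gamma$, the functionals $u\mapsto(\ell_iu)(R(y))$ are independent on $\D$, by Lemma \ref{runge}(i). Every determinant formed from $u(y)$ and the $(\ell_iu)(R(y))$ for $M+1$ elements of $\D$ vanishes on an open set, hence near $0$. Cramer's rule gives $J$, with coefficients meromorphic near $0$ and analytic off $\Gamma$. Near a generic $y_0\in\Gamma$, each coefficient is an integer power of $t$ times an analytic function.

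\emph{Properties of $J$.} Apply the rescaling of Section \ref{freeze} to $P=(x_1,\varepsilon)$, with $(x_1,0)$ near $y_0$. The leading coefficient of $T_\delta$ is now a nonzero reduced functional at one point of $\{t<0\}$. By Lemma \ref{half}(i) it does not vanish on $\mathcal P$, so $T_\delta$ has no pole. This means that $c_\alpha=O(t^{|\alpha|})$, which is (1).

Property (2) follows from Lemma \ref{runge}(i), applied to $LJ$ and $J^2-1$. By (1), $J$ does not lower the order of vanishing at a point of $\Gamma$. Approximation of Taylor series then gives (3).

On lowest homogeneous Taylor terms at such a point, $J$ acts by an operator $J_0$ which is the identity on $\mathcal P$. By Lemma \ref{half}(i), $J_0$ agrees on solutions of $L_0$ with the operator \eqref{formI} for $\Delta^m$, in suitable linear coordinates. So $w_0+J_0w_0$ has zero Dirichlet data whenever $L_0w_0=0$.

Now let $u$ be a solution. Subtract from $u+Ju$ the solution with zero Dirichlet data and the same last $m$ Cauchy data. The result $w$ satisfies $Jw=w$, and its last $m$ Cauchy data vanish. If $w\ne0$, its lowest term satisfies $L_0w_0=0$ and $2w_0=w_0+J_0w_0$. Then all Cauchy data of $w_0$ vanish, a contradiction. This proves (4). \epf

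By (3) and analytic continuation, \eqref{ptp} holds on every $\D(U')$. It is unique by Lemma \ref{runge}(i).

To finish Theorem \ref{general}(b), we construct an operator for each mirror. The construction is modelled on the factorization of the conformal powers of the Laplacian on Einstein manifolds \cite{gover}. In normal coordinates to $\Gamma$ for the metric $\g+R^*\g$, we have $R(x,t)=(x,-t)$, and $q$ is proportional to $\tau^2+h(x,t^2,\xi)$. Put $e_k=k(k-2m+1)$ and
\[
\mathcal L=t\partial_t(t\partial_t-2m+1)+t^2h(x,t^2,\partial_x),\qquad \mathcal M=\prod_{k=m}^{2m-1}(\mathcal L-e_k).
\]
We have $e_k=e_l$ only if $l=k$ or $l=2m-1-k$, and in the latter case $l-k$ is odd. So for $0\le k<2m$ and any analytic $\psi(x)$, the equation $\mathcal Lu=e_ku$ has a formal solution $u_k=t^k(\psi+t^2\psi_1+t^4\psi_2+\cdots)$, and $\mathcal Mu_k=0$.

Every series is a sum of such $u_k$ modulo $t^{2m}$, and $\mathcal M$ preserves divisibility by $t^{2m}$. Therefore $\mathcal M=t^{2m}L$, where $L$ has analytic coefficients and principal symbol proportional to $q^m$. A solution of $Lu=0$ with zero Dirichlet data is a sum of series $u_k$ with $m\le k<2m$. Hence $u=(\chi(\mathcal L)u)\circ R$, where $\chi$ is a polynomial with $\chi(e_k)=(-1)^k$ for these $k$. \epf

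\subsection{Equations of the second order}

We prove Theorem \ref{second}. Conformal and gauge covariance give
\begin{equation}\label{cov}
L(\Omega^2\g,\omega+d\varphi,\Omega^{-2}V)=\Omega^{-(n+2)/2}e^{-\varphi}\,L(\g,\omega,V)\,e^{\varphi}\Omega^{(n-2)/2}.
\end{equation}
Suppose that \eqref{inv} holds. The form $R^*\omega-\omega$ is closed and its restriction to $\Gamma$ is zero, so $\varphi$ exists. Let $u$ be a solution vanishing on $\Gamma$. By \eqref{cov}, $u+e^\varphi\Omega^{(n-2)/2}u\circ R$ is a solution. Its Cauchy data are zero, so it vanishes.

Conversely, let there be a finite formula, and write $Ju=(Du)\circ R$ near $y_0$. Then $L'D=D'L$, where $L'$ is the image of $L$ under $R$, normalized to have principal symbol $q$. Suppose that $D$ has order $k\ge1$ and principal symbol $d$. The terms of order $k+1$ give
\[
\{q,d\}+\ell d\equiv0\pmod q,
\]
where $\ell$ is the first order symbol of $L'-L$. By Lemma \ref{J}(1), $d=t^\gamma d_1$ with $\gamma\ge1$ and $d_1|_{t=0}\not\equiv0$. The coefficient of $t^{\gamma-1}$ shows that $q$ divides $d_1\partial_\tau q$ on $\Gamma$. This is impossible, since $\partial_\tau q$ is coprime to $q$ and $\deg_\tau d_1\le1$.

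So $Ju=c\,u\circ R$, and $c$ has no zeros because $J^2=1$. Thus $L(R^*\g,R^*\omega,V\circ R)$ is a function times $L\circ c$. Write $c=e^\varphi\Omega^{(n-2)/2}$ and compare with \eqref{cov}. This gives \eqref{inv} near $y_0$, and hence near $0$. \epf

\subsection{Equations with constant coefficients}

We prove Theorem \ref{constant}, now in Cartesian coordinates. Cases (i) and (iii) have the formulas \eqref{formI} and \eqref{formIII}. Case (ii) is reduced to (i) by removing the factor $e^{b\cdot y}$ and applying the Kelvin transform $u\mapsto|y|^{2m-n}u(y/|y|^2)$ with its center on the sphere.

Suppose that there is a finite formula. By Theorem \ref{general}(a), we may assume that the principal part of $L$ is $\Delta^m$. We work near the point $y_0$ of Lemma \ref{J}. For a finite set $\Sigma\subset\C^n$, let $\mathcal E_\Sigma$ be the $\C[y]$-module generated by the functions $e^{b\cdot y}$, $b\in\Sigma$.

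\begin{lemma}\label{exp}
Let $C\subset\C^n$ be an irreducible algebraic hypersurface such that $\Sigma=\{b: L=0\text{ on }C+b\}$ is finite or empty. Let $k(y,\zeta)$ be a polynomial in $\zeta$ with analytic coefficients, such that $k(y,\zeta)e^{\zeta\cdot y}$ is a solution for each $\zeta\in C$. Then
\[
k(y,\zeta)=\sum_{b\in\Sigma}e^{b\cdot y}k_b(y,\zeta),\qquad\zeta\in C,
\]
where the $k_b$ are polynomials in $(y,\zeta)$.
\end{lemma}

\pf Expand $k$ in a basis of the polynomial functions on $C$ of degree at most $\deg_\zeta k$. The coefficients satisfy a system $M(\partial)k=0$, where $M(b)$ is the matrix of multiplication by $L(\zeta+b)$. Since $C$ is irreducible, $M(b)$ is injective for $b\notin\Sigma$. The maximal minors of $M$ annihilate the coefficients and have no common zero outside $\Sigma$. The Nullstellensatz shows that the coefficients belong to $\mathcal E_\Sigma$. \epf

The set $\Sigma$ is finite for every component $C$ of $\{L=0\}$, unless $n=2$ and $C$ is a line. Indeed, if $\Sigma$ is infinite, then $C$ is invariant under a translation, so it is a cylinder. The leading part of its equation divides $(\zeta\cdot\zeta)^m$, which leaves only the stated exception.

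\medskip
\noindent{\bf Step 1. If $\Gamma$ is a hyperplane, then (i) or (iii) holds.}
Let $\Gamma=\{t=0\}$. By Lemma \ref{J}(3) and uniqueness, $J$ commutes with translations in $x$. So
\[
Je^{\xi\cdot x+\tau t}=d(t,\xi,\tau)e^{\xi\cdot x-\tau t},
\]
where $d(\cdot,\xi,\tau)$ lies in a fixed finite-dimensional space. The exponential polynomials in this space involve only a finite set $\Lambda$ of frequencies.

For large $\xi\in i\R^{n-1}$, the roots of $L(\xi,\cdot)$ form two groups of $m$, asymptotic to $\pm|\xi|$. If $\tau$ is a root, then $d=\sum_{\tau'}\pi_{\tau'}(t)e^{(\tau+\tau')t}$. Here $\tau'$ runs over the roots with $\tau+\tau'\in\Lambda$, and $\pi_{\tau'}$ is a polynomial of degree less than the multiplicity of $\tau'$. All such $\tau'$ lie in the group opposite to $\tau$.

Suppose that some root of that group is missing. Then $\chi(\partial_t)d=0$ for a monic polynomial $\chi$ of degree less than $m$ with roots in $\Lambda$. But $d=-e^{2\tau t}+O(t^m)$ by Lemma \ref{J}(4). So $\chi(2\tau)=0$, which is false for large $\xi$. Thus $\tau+\tau'\in\Lambda$ for any two roots from opposite groups.

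Let $\rho$ be half the difference of the means of the two groups. Then
\[
L(\xi,\tau)=f(\tau-\rho)g(\tau+\rho),
\]
where $f$ and $g$ are monic of degree $m$, have the same sum of roots, and come from a finite list. One pair $(f,g)$ serves for a Zariski dense set of $\xi$. On this set, the sum of the squares of the roots of $L(\xi,\cdot)$ is $2m\rho^2+\mathrm{const}$. Hence $\rho^2=-A(\xi)$, where $A$ is a quadratic polynomial with leading part $\xi\cdot\xi$.

Write $f(\tau-\rho)g(\tau+\rho)=E_0(\tau,\rho^2)+\rho E_1(\tau,\rho^2)$. If $E_1=0$, then $f=g$ and we have (i). Otherwise the identity $(L-E_0)^2=-AE_1^2$ shows that $-A$ is the square of a linear polynomial. Then $n=2$ and $L$ is a product of linear factors, which is (iii).

\medskip
\noindent{\bf Step 2. If $\Gamma$ is a sphere or a circle, every component $C$ of $\{L=0\}$ is a cone.}
Move the origin so that $\Gamma$ is the unit sphere. Let $\mathsf T_a$ be the translation by $a\in\R$ along the first axis. In each plane through this axis, $\mathsf T_a$ and $R\mathsf T_bR$ act as $w\mapsto w+a$ and $w\mapsto w/(1+bw)$. Multiplying matrices, we find that
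\[
\mathsf T_a\,(R\mathsf T_bR)\,\mathsf T_{-a/(1+ab)}\,(R\mathsf T_{-b(1+ab)}R)
\]
is the dilation by $\lambda=(1+ab)^2$.

For small $a,b$, the corresponding product of translations and operators $J$ acts invertibly on solutions near $y_0$. It sends $e^{\zeta\cdot y}$, $\zeta\in C$, to a nonzero solution $k(y,\zeta)e^{\lambda\zeta\cdot y}$. By Lemma \ref{exp}, some translate of $\lambda C$ is a component of $\{L=0\}$. Two different values of $\lambda$ give the same component. So $C$ is invariant under a dilation of infinite order about some point, and its equation is homogeneous about that point.

\medskip
\noindent{\bf Step 3. The case $n\ge3$.}
By Liouville's theorem $R$ is a M\"obius map, so $\Gamma$ is a hyperplane or a sphere. By Step 1, we need only consider the unit sphere. By Step 2,
\[
L(\zeta)=\prod_j\bigl((\zeta-b_j)\cdot(\zeta-b_j)\bigr)^{\mu_j}
\]
with distinct $b_j$. Conjugating by an exponential, we may take $b_1=0$. We must show that $\mu_1=m$.

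For $\zeta\cdot\zeta=0$, the function $|y|^{2-n}e^{\zeta\cdot R(y)}$ is harmonic, so it is a solution. By Lemma \ref{exp}, $J$ sends it to $e^{\zeta\cdot y}\sum_je^{b_j\cdot y}k_j(y,\zeta)$ with polynomials $k_j$. Each term is a solution, so $L(\partial+\zeta)k_1=0$. For generic $\zeta$ on the cone, the factors of $L(\partial+\zeta)$ with $j\ne1$ are injective on polynomials. Therefore $((\partial+\zeta)\cdot(\partial+\zeta))^{\mu_1}k_1=0$ on the whole cone. In particular, $\Delta^{\mu_1}k_1(y,0)=0$.

By Lemma \ref{J}(4), $|y|^{2-n}+\sum_je^{b_j\cdot y}k_j(y,0)$ vanishes to order $m$ on a part of the sphere, and so on all of it. On the sphere, the functions $e^{b_j\cdot y}$ are independent over the polynomials, as one sees on generic great circles. Hence $|y|^{2-n}+k_1(y,0)$ vanishes there to order $m$.

Average over rotations and put $s=|y|^2$. We obtain a polynomial in $s$ of degree less than $\mu_1$ which equals $-s^{1-n/2}+O((s-1)^m)$. No derivative of $s^{1-n/2}$ vanishes at $s=1$. So $\mu_1=m$, and (ii) holds.

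\medskip
\noindent{\bf Step 4. The case $n=2$.}
If all components of $\{L=0\}$ are lines, we have (iii). Let $C$ be a component that is not a line. We shall show that $\Gamma$ is a line or a circle. Step 2 then excludes the circle, and Step 1 completes the proof.

Write $\zeta\cdot y=Xz+Y\bar z$. The leading part of $L$ is a multiple of $X^mY^m$. So $C$ has a branch on which, say, $X\to\infty$ and $Y/X\to0$; the other case is symmetric. For small real $c$, put
\[
\phi_c(z)=R\mathsf T_cR(z)=S^{-1}(S(z)+c)=z+cv(z)+O(c^2),\qquad v=1/S'.
\]
Apply to $e^{\zeta\cdot y}$ the operator $J$, then the translation by $c$, then $J$ again. For $\zeta\in C$ we get a solution $E\,e^{\zeta\cdot y}$, where
\[
E(c,y,\zeta)=d(c,y,\zeta)\,e^{\zeta\cdot(\phi_c(y)-y)}.
\]
Here $d$ is a polynomial in $\zeta$, analytic in $(c,y)$, and $d(0,y,\zeta)=1$ on $C$. By Lemma \ref{exp}, for each $i$ the functions $\partial_c^iE(0,\cdot,\zeta)$, $\zeta\in C$, lie in a finite-dimensional subspace of $\mathcal E_\Sigma$.

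Continue to complex $c$ and put $c=s/X$. Along the branch, $d$ expands in descending fractional powers of $X$, with coefficients polynomial in $s$. Let $X^\gamma\pi(s,y)$ be the first nonzero term. Then $X^{-\gamma}E\to\pi e^{sv}$ locally uniformly. Hence
\[
a_i:=\partial_s^i(\pi e^{sv})\big|_{s=0}\in\mathcal E_\Sigma\qquad\text{for all }i\ge0.
\]

Let $\pi$ have degree $l-1$ in $s$ and leading coefficient $\pi_*$. Computing the Wronskian of $l$ consecutive derivatives of $\pi e^{sv}$ gives
\[
H_i:=\det(a_{i+j+k})_{0\le j,k<l}=\pm\bigl((l-1)!\,\pi_*v^i\bigr)^l=H_0v^{li},\qquad H_0\not\equiv0 .
\]
All $H_i$ lie in the finitely generated module $\mathcal E_{\Sigma+\dots+\Sigma}$, with $l$ summands. So some $H_i$ is a $\C[y]$-linear combination of the earlier ones, and $v$ is integral over $\C[y]$.

The $a_i$ also satisfy the linear recurrence with characteristic polynomial $(\lambda-v)^l$. Since $H_0\not\equiv0$, Cramer's rule expresses $v$ as a quotient of entire functions on $\C^2$. A meromorphic function that is integral over $\C[y]$ is a polynomial. Thus $v$ is a polynomial in $z$.

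We have $S^{-1}(w)=\overline{S(\bar w)}$. Differentiating $S^{-1}(S(z))=z$ gives $\bar v(S(z))\,v(z)=1$, where $\bar v$ has the conjugate coefficients. If $v$ is constant, $S$ is affine. Otherwise this identity shows that $S$ is algebraic. An algebraic function with a rational derivative is rational. So $S$ and $S^{-1}$ are both rational, $S$ is fractional linear, and $\Gamma$ is a line or a circle. \epf

\section{Conclusions and remarks}\label{s5}

\subsection{Special cases}

In \eqref{typeI}, the symbols of the quadratic factors are translates of one another. Theorem \ref{constant} therefore has the following consequence.

\begin{corollary}
Let $\lambda\ne0$. The operators $\Delta^2-\lambda$, $\Delta(\Delta+\lambda)$, $\Delta(\Delta+\lambda\partial_1)$ and $\sum_i\partial_i^4$ have no finite reflection formula across any hypersurface, in any dimension $n\ge2$. The operator $(\Delta+\lambda)^m$ has one if and only if $\Gamma$ is a hyperplane.
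\end{corollary}

\begin{example}\rm
For $L=(\Delta+a^2)^2-4a^2\partial_t^2$, formula \eqref{formI} reads
\[
u(x,h)=-\Bigl(\cosh^2(ah)\,u+\frac{\sinh(2ah)}{a}\,u_t+\frac{\sinh^2(ah)}{a^2}\,\Delta u\Bigr)(x,-h).
\]
As $a\to0$, it becomes the formula of Poritsky and Duffin.
\end{example}

For the equations considered in \cite{savina}, Theorem \ref{second} takes the following form.

\begin{corollary}
Let $L=\Delta+a\partial_1+b\partial_2+c$ in the plane, with analytic coefficients. Put
\[
\beta=\partial_1b-\partial_2a,\qquad V=c-\tfrac12(\partial_1a+\partial_2b)-\tfrac14(a^2+b^2).
\]
There is a finite reflection formula across $\Gamma$ if and only if
\[
|S'|^2\,\beta\circ R=-\beta,\qquad |S'|^2\,V\circ R=V .
\]
\end{corollary}

For constant coefficients this is the alternative proved in \cite{savina}: either $\Gamma$ is a line or $a^2+b^2=4c$. That alternative does not extend to variable coefficients. For instance, $\Delta+|z|^{-2}$ obeys the Schwarz formula across the unit circle.

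\begin{example}\rm
Constant multiplicity cannot be dropped from Theorem \ref{general}(b). Put $D_0=-(1-2t\partial_t+t^2\Delta)$, so that $D_0^2-1=t^4\Delta^2$, and let
\[
Ju(x,t)=\bigl((D_0+t^5\partial_{x_1}^2)u\bigr)(x,-t).
\]
Then $L=t^{-4}(J^2-1)$ is a differential operator with polynomial coefficients. Its principal symbol $|\zeta|^4-t^6\xi_1^4$ is a square only on $\Gamma$. Since $J$ commutes with $J^2-1$, it preserves solutions. If $u=O(t^2)$, then $Ju-u=O(t^4)$. So $Ju=u$ for all solutions with zero Dirichlet data.
\end{example}

\subsection{A final remark}

The measure $\mu$ in the proof of Lemma \ref{runge} always gives a point to compact set formula. For the Dirichlet condition, Theorems \ref{second} and \ref{constant} say exactly when it can be replaced by a finite one, for all second order operators and all constant coefficient operators with real principal part. In these classes every point to finite set formula is point to point.

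We have not classified the admissible lower order terms for variable coefficients and $m\ge2$, and we have not treated other boundary conditions. Our definition also requires a formula at all nearby points, with a bounded number of terms. Reflection at a single pair of points, as studied in \cite{ek}, is a different question. There our methods give only Theorem \ref{general}(a).

\end{document}
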